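\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\el}{\mathsf e}
\newcommand{\bc}{\mathbf b}

\title[Super-critical complex Monge-Amp\`ere equations]
{The complex Monge-Amp\`ere equation with super-critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

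\begin{document}

\begin{abstract}
On a Fano manifold with a K\"ahler-Einstein metric $\omega$ and non-discrete
automorphism group, the equation $(\omega+\ddb\vp)^n=fe^{-\gamma\vp}\omega^n$
is solvable for all positive $f$ when $0<\gamma<1$, and is obstructed at
$\gamma=1$. For $\gamma>1$ the Ding functional is unbounded from below, and to
our knowledge existence for general $f$ was known only for $n=1$. We prove that
on $\CP^n$ there is a smooth solution for every smooth positive $f$ and every
$1<\gamma<\frac{n+2}{n+1}$. On every manifold of the above kind the same holds
for $\gamma$ in an interval $(1,1+\eps)$ independent of $f$. The proof selects
the initial value of a Ricci iteration by a topological argument on the space of
K\"ahler-Einstein metrics, which for $\CP^n$ is a space of ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

Many problems on canonical K\"ahler metrics lead to a complex Monge-Amp\`ere
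equation with an exponential non-linearity. Let $X$ be a Fano manifold of complex
dimension $n$, with a K\"ahler-Einstein metric $\omega$ normalised by
$\Ric\omega=\omega$. Given a smooth positive function $f$ and a number $\gamma$,
one looks for a function $\vp$ with $\omega_\vp:=\omega+\ddb\vp>0$ and
\begin{equation}\label{eq}
(\omega+\ddb\vp)^n=fe^{-\gamma\vp}\omega^n\quad\text{on } X.
\end{equation}
This is the equation of twisted K\"ahler-Einstein metrics and of Aubin's continuity
path. It is also the mean field equation of several complex variables
\cite{Ber13,BB}. For $\gamma\le0$ it is covered by the theorems of Aubin and Yau.

Throughout the paper the automorphism group of $X$ is assumed to be non-discrete,
the main example being $\CP^n$. For positive $\gamma$ there are then three cases.

\begin{itemize}
\item In the sub-critical case $0<\gamma<1$, the Ding functional of \eqref{eq} is
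coercive and has a smooth minimiser for every $f$. On a general Fano manifold,
minimisation works for $\gamma$ below the $\delta$-invariant
\cite{Ding,Tian,Ber13,BBEGZ,Zha}. This invariant equals $1$ in our setting. (For a
K\"ahler-Einstein manifold with discrete automorphism group it is larger than $1$,
and exponents near $1$ are sub-critical.)

\item In the critical case $\gamma=1$, equation \eqref{eq} is a higher dimensional
form of Nirenberg's problem. An identity of Kazdan-Warner and Futaki type
\cite{KW,Fut} shows that there is no solution for some $f$.

\item In the super-critical case $\gamma>1$, the functional is unbounded from below
and from above. When $n=1$, \eqref{eq} is the mean field equation on $\mathbb S^2$
with parameter $8\pi\gamma$. It is solvable for every $f$ if $1<\gamma<2$
\cite{Lin}, and in fact if $\gamma$ is not an integer \cite{Dja}; see also
\cite{DJLW,CL}. These results rest on the analysis of bubbling at finitely many
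points. When $n\ge2$, solutions can be found for symmetric $f$ by equivariant
minimisation, and for $f$ near a constant by perturbation. We know of no existence
theorem for general $f$, for any $\gamma>1$. One difficulty is that concentration
can now take place along subvarieties of any dimension.
\end{itemize}

There is a close parallel with the $L_p$-Minkowski problem. On $\CP^n$, put
$U=|z|^2e^{\vp/(n+1)}$ for $z\in\C^{n+1}$. Then \eqref{eq} reads
\[
\det(U_{j\bar k})=f\cdot(U/|z|^2)^{(n+1)(1-\gamma)}.
\]
The $L_p$-Minkowski problem in $\mathbb R^{n+1}$ can be written as
$\det(\frac12D^2U)=f\cdot(U/|x|^2)^{(p+n+1)/2}$, where $U$ is the square of the
support function. Thus $\gamma>1$ corresponds to $p<-n-1$. In that range Guang, Li
and Wang \cite{GLW} proved existence for all positive smooth $f$. We show that in
the complex case, too, the obstruction disappears once the critical exponent is
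passed.

\begin{theorem}\label{thm:Pn}
Let $X=\CP^n$ and $1<\gamma<\frac{n+2}{n+1}$. Then for every smooth positive
function $f$, equation \eqref{eq} has a smooth solution with $\omega_\vp>0$.
\end{theorem}

\begin{theorem}\label{thm:KE}
Let $(X,\omega)$ be a K\"ahler-Einstein Fano manifold with non-discrete automorphism
group. There is $\eps>0$, depending only on $(X,\omega)$, such that for every
$\gamma\in(1,1+\eps)$ and every smooth positive function $f$, equation \eqref{eq}
has a smooth solution with $\omega_\vp>0$.
\end{theorem}

In geometric terms, Aubin's path of equations remains solvable beyond time one, on
an interval that does not depend on the twisting form.

\begin{corollary}\label{cor}
Let $X$ and $\gamma$ be as in Theorem \ref{thm:Pn} or Theorem \ref{thm:KE}. For
every smooth closed real $(1,1)$-form $\chi$ in the class $[\omega]$, there is a
K\"ahler metric $\omega'\in[\omega]$ with
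$\Ric\omega'=\gamma\omega'+(1-\gamma)\chi$.
\end{corollary}

The endpoint $\gamma=1$ cannot be included in the theorems. Nor are the solutions
perturbations of solutions at $\gamma=1$, as in the bifurcation argument of Bando
and Mabuchi \cite{BM}: for some $f$ they must blow up as $\gamma\downarrow1$
(Remark \ref{rem:KW}). We do not claim that the upper endpoints are optimal, and
for $n=1$ the bound $\frac32$ is not. Large exponents are not treated here.

Let $\nu$ and $\MA(\vp)$ be the probability measures proportional to $\omega^n$ and
$\omega_\vp^n$. Let $E$ and $J$ be the Monge-Amp\`ere energy and Aubin's functional,
which are recalled in Section \ref{sec:2}. Put
\begin{equation}\label{Ding}
\begin{gathered}
Z_\gamma(\vp)=\int_Xfe^{-\gamma\vp}d\nu,\qquad
\mu_\gamma(\vp)=\frac{fe^{-\gamma\vp}\nu}{Z_\gamma(\vp)},\\
\D_\gamma(\vp)=-E(\vp)-\frac1\gamma\log Z_\gamma(\vp).
\end{gathered}
\end{equation}
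Up to adding a constant to $\vp$, \eqref{eq} is equivalent to
$\MA(\vp)=\mu_\gamma(\vp)$, the Euler equation of the Ding functional $\D_\gamma$.
We decrease $\D_\gamma$ by the Ricci iteration \cite{Rub,BBEGZ}
\begin{equation}\label{T}
\vp\mapsto T_\gamma\vp,\qquad \MA(T_\gamma\vp)=\mu_\gamma(\vp),\quad E(T_\gamma\vp)=0 .
\end{equation}

As $\D_\gamma$ is unbounded from below, the initial value has to be chosen with
care. For this we use the main idea of \cite{GLW}. There a Gauss curvature flow is
started from a whole family of ellipsoids. The degenerate ellipsoids have such
extreme energy that they can never become round. Since the family does not retract
onto its boundary, some member is carried, at any given time, to a body whose
minimum ellipsoid is the unit ball, and this bounds the energy along its orbit.
(For another recent topological argument for a real Monge-Amp\`ere equation, see
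\cite{CFT}.) In our setting the ellipsoids are the K\"ahler-Einstein metrics of $X$.
On $\CP^n$ they correspond, through the function $U$, to the Hermitian ellipsoids
$\{|gz|<1\}$, $g\in SL(n+1,\C)$. The role of the minimum ellipsoid is played by
the barycentre of $\mu_\gamma(\vp)$, which on $\CP^n$ records the ellipsoid of
inertia of this measure.

One step of \cite{GLW} has no complex counterpart. Convex bodies modulo affine maps
form a compact space, and this is behind the fact that an energy bound gives a
uniform estimate in the real case. K\"ahler metrics modulo automorphisms are far
from compact, and a bound on $\D_\gamma$ does not bound $\vp$. Our substitute is the
following property (Theorem \ref{thm:P}).

\begin{itemize}
\item[(P):] If $\D_\gamma(\vp_j)$ is bounded from above and $J(\vp_j)\to\infty$,
then a subsequence of $\mu_\gamma(\vp_j)$ concentrates on a set where a holomorphic
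vector field vanishes and has constant non-zero divergence.
\end{itemize}

On $\CP^n$ the set is a hyperplane, and (P) is derived from a determinantal
inequality of Berman \cite{Ber10}. In general it is derived from the coercivity
theorem of Darvas and Rubinstein \cite{DR}. Property (P) is used twice. First, it
bounds $\D_\gamma$ from below on potentials with zero barycentre, in the manner of
Aubin's improved Moser-Trudinger inequality \cite{Aub}. Second, together with the
Kazdan-Warner identity, it gives the compactness of solutions with bounded energy.
That identity is available only for exact solutions. We therefore let the exponent
increase slowly during the iteration, which is a discrete version of Struwe's
monotonicity argument \cite{Str,DJLW}. This produces solutions with bounded energy
at exponents arbitrarily close to $\gamma$, and compactness finishes the proof.

Section \ref{sec:2} contains the estimates for the functional and for solutions.
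Theorems \ref{thm:Pn}, \ref{thm:KE} and Corollary \ref{cor} are proved in Section
\ref{sec:3}, with Theorem \ref{thm:P} taken for granted. The latter is proved for
$\CP^n$ in Section \ref{sec:4} and for general $X$ in Section \ref{sec:5}.

\section{A priori estimates}\label{sec:2}

Let $\cH=\{\vp\in C^\infty(X):\omega_\vp>0\}$. The Monge-Amp\`ere energy $E$ is the
functional on $\cH$ with
\[
E(0)=0,\qquad \frac{d}{ds}E(\vp_s)=\int_X\dot\vp_s\,\MA(\vp_s).
\]
It is increasing, it is concave along line segments, and $E(\vp+c)=E(\vp)+c$.
Aubin's functional is $J(\vp)=\int\vp\,d\nu-E(\vp)\ge0$. The quantities $J$,
$\D_\gamma$ and $\mu_\gamma$ do not change when a constant is added to $\vp$. We
write $\cH_0=\{\vp\in\cH:E(\vp)=0\}$.

We need the following known estimates, in which $\alpha\in(0,1)$, $C_0$ and $C_1$
depend only on $(X,\omega)$:
\begin{gather}
\sup\vp\le\int\vp\,d\nu+C_0,\qquad
\int e^{-\alpha(\vp-\sup\vp)}d\nu\le C_0\qquad(\vp\in\cH),\label{alpha}\\
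J(\lambda\vp)\le\lambda^{1+\frac1n}J(\vp)\qquad(\vp\in\cH,\ 0\le\lambda\le1),\label{Jscale}\\
\log\int e^{-4\vp}d\nu\le C_1\big(J(\vp)+1\big)\qquad(\vp\in\cH_0).\label{MT}
\end{gather}
For \eqref{alpha} see \cite{Tian}, and for \eqref{Jscale} see \cite{Ding}. The
Moser-Trudinger inequality of \cite{BB} (see also \cite{DGL}) states that
\[
\log\int e^{-k(\vp-\sup\vp)}d\nu\le Ck^{n+1}\big(\sup\vp-E(\vp)\big)+C
\]
for $k>0$. It gives \eqref{MT}, because $0\le\sup\vp\le J(\vp)+C_0$ on $\cH_0$.

Multiplying $f$ by a constant only shifts the solution of \eqref{eq} by a constant,
so we assume $\int f\,d\nu=1$. The letter $C$ denotes constants which may also
depend on $f$. The total variation norm of measures is denoted by $\|\cdot\|$.

By Yau's theorem \cite{Yau}, \eqref{T} defines a map $T_\gamma:\cH\to\cH_0$. By the
uniqueness of solutions and the implicit function theorem in H\"older spaces, it is
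continuous in the $C^\infty$ topology. Its monotonicity is known \cite{Rub,BBEGZ},
and we need it in the following form.

\begin{lemma}\label{lem:mono}
Let $0<\gamma\le2$, $\vp\in\cH$ and $\vp'=T_\gamma\vp$. Then
\[
\D_\gamma(\vp)-\D_\gamma(\vp')\ge\tfrac14\|\MA(\vp')-\mu_\gamma(\vp')\|^2 ,
\]
and $\D_\gamma((1-s)\vp+s\vp')\le\D_\gamma(\vp)$ for $s\in[0,1]$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_\gamma(\vp)=\MA(\vp')$ and $\mu'=\mu_\gamma(\vp')$. The concavity of
$E$ gives
\begin{equation}\label{conc}
\int(\vp'-\vp)\,d\mu\le E(\vp')-E(\vp).
\end{equation}
Therefore
\[
\int\log\frac{d\mu}{d\mu'}\,d\mu
=\gamma\int(\vp'-\vp)\,d\mu+\log\frac{Z_\gamma(\vp')}{Z_\gamma(\vp)}
\le\gamma\big(\D_\gamma(\vp)-\D_\gamma(\vp')\big).
\]
By Pinsker's inequality the left side is at least $\frac12\|\mu-\mu'\|^2$. This
proves the first claim. For $\vp_s=(1-s)\vp+s\vp'$, Jensen's inequality and
concavity give
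\[
\log\frac{Z_\gamma(\vp_s)}{Z_\gamma(\vp)}\ge-\gamma s\int(\vp'-\vp)\,d\mu,\qquad
E(\vp_s)-E(\vp)\ge s\big(E(\vp')-E(\vp)\big).
\]
The second claim now follows from \eqref{conc}.
\end{proof}

\subsection{Properties of the functional \eqref{Ding}}

We first study the dependence on the exponent.

\begin{lemma}\label{lem:exp}
For $\vp\in\cH$, the function $\gamma\mapsto\D_\gamma(\vp)$ is non-increasing on
$(0,\infty)$. If $1\le\gamma'\le\gamma\le2$, then
\[
\D_{\gamma'}(\vp)-\D_\gamma(\vp)\ge\frac\alpha4(\gamma-\gamma')
\big(J(\vp)-\D_\gamma(\vp)-C\big).
\]
\end{lemma}

\begin{proof}
We may assume $\vp\in\cH_0$. Then
$\D_\gamma(\vp)=-\log\|e^{-\vp}\|_{L^\gamma(f\nu)}$. As $f\nu$ is a probability
measure, H\"older's inequality shows that this is a non-decreasing concave function
of $1/\gamma$. Hence
\[
\D_{\gamma'}-\D_\gamma\ge
\frac{1/\gamma'-1/\gamma}{1/\alpha-1/\gamma}\,(\D_\alpha-\D_\gamma)
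\ge\frac\alpha4(\gamma-\gamma')(\D_\alpha-\D_\gamma).
\]
Finally $\D_\alpha(\vp)\ge\sup\vp-C\ge J(\vp)-C$ by \eqref{alpha}.
\end{proof}

Next we consider automorphisms. Let $G$ be the identity component of the
automorphism group of $X$, and let $K\subset G$ be the identity component of the
isometry group of $\omega$. By Matsushima's theorem \cite{Mat}, $G$ is the
complexification of $K$. Its Lie algebra is $\mathfrak k\oplus\fp$, where
$\fp=i\mathfrak k\ne0$ consists of the real holomorphic vector fields that are
gradients. For $\xi\in\fp$ put
\[
\theta_\xi=-\operatorname{div}_\nu\xi .
\]
Then $\xi=\frac12\nabla\theta_\xi$ and $\int\theta_\xi\,d\nu=0$. We give $\fp$ the
inner product $\langle\xi,\zeta\rangle=\int\theta_\xi\theta_\zeta\,d\nu$. Since
$\fp$ is finite dimensional, there are $c_2,C_2>0$ with
\begin{equation}\label{norm}
c_2|\xi|\le\max\theta_\xi\le C_2|\xi| .
\end{equation}

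For $g\in G$ define $\psi_g$ by $g^*\nu=e^{-\psi_g}\nu$. Since $\Ric\omega=\omega$,
we have $g^*\omega=\omega_{\psi_g}$. For $\vp\in\cH$ set
\[
\vp^g=\vp\circ g+\psi_g\in\cH .
\]
Then $(\vp^g)^{g'}=\vp^{gg'}$, $\MA(\vp^g)=g^*\MA(\vp)$, and
\begin{equation}\label{pull}
g^*(e^{-\gamma\vp}\nu)=e^{(\gamma-1)\psi_g}e^{-\gamma\vp^g}\nu .
\end{equation}
For $k\in K$ we have $\psi_k=0$ and $J(\vp^k)=J(\vp)$. For $\xi\in\fp$ we have
$\psi_{\exp\xi}=\int_0^1\theta_\xi\circ\exp(s\xi)\,ds$. As $\theta_\xi$ is
non-decreasing along its gradient flow,
\begin{equation}\label{psi}
\theta_\xi\le\psi_{\exp\xi}\le\theta_\xi\circ\exp\xi .
\end{equation}

The second part of the next lemma is the Kazdan-Warner identity for \eqref{eq}.

\begin{lemma}\label{lem:KW}
We have $E(\vp^g)=E(\vp)$ for all $\vp\in\cH$ and $g\in G$. If
$\MA(\vp)=\mu_\gamma(\vp)=\mu$, then
\begin{equation}\label{KW}
\int\big((\gamma-1)\theta_\xi+\xi(\log f)\big)\,d\mu=0\qquad\forall\ \xi\in\fp .
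\end{equation}
\end{lemma}

\begin{proof}
The functions $E((s\vp)^g)$ and $E(s\vp)$ of $s\in[0,1]$ have the same derivative.
Hence $E(\vp^g)=E(\vp)+E(\psi_g)$. In particular $g\mapsto E(\psi_g)$ is a
homomorphism from $G$ to $\mathbb R$. Its differential is
$v\mapsto-\int\operatorname{div}_\nu v\,d\nu=0$, so it is trivial.

Differentiating $E(\vp^{\exp s\xi})$ at $s=0$ now gives
$\int(\theta_\xi+\xi\vp)\MA(\vp)=0$. The divergence theorem for the field
$fe^{-\gamma\vp}\xi$ gives
$\int(\xi(\log f)-\gamma\,\xi\vp-\theta_\xi)\,d\mu_\gamma(\vp)=0$. Eliminating
$\xi\vp$, we obtain \eqref{KW}.
\end{proof}

Here is the precise form of property (P). Its proof occupies Sections \ref{sec:4}
and \ref{sec:5}.

\begin{theorem}\label{thm:P}
There is $\gamma_*\in(1,2]$, depending only on $(X,\omega)$, with the following
property. Let $\gamma_j\to\gamma\in(1,\gamma_*)$, and let $\vp_j\in\cH$ satisfy
\[
\sup_j\D_{\gamma_j}(\vp_j)<\infty,\qquad J(\vp_j)\to\infty .
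\]
Then a subsequence of $\mu_{\gamma_j}(\vp_j)$ converges weakly to a probability
measure $\mu$, and there is $\zeta\in\fp$ such that $\zeta=0$ and $\theta_\zeta=1$
on the support of $\mu$. For $X=\CP^n$ one can take $\gamma_*=\frac{n+2}{n+1}$.
\end{theorem}

\subsection{A priori estimates for equation \eqref{eq}}

The next lemma says that a bound on $J$ is enough for convergence.

\begin{lemma}\label{lem:cpt}
Let $\gamma_j\in(1,2]$ with $\gamma_j\to\gamma$, let $\vp_j\in\cH_0$, and put
$\vp_j'=T_{\gamma_j}\vp_j$. Suppose that
\[
\sup_jJ(\vp_j)<\infty,\qquad\D_{\gamma_j}(\vp_j)\le A,\qquad
\|\MA(\vp_j')-\mu_{\gamma_j}(\vp_j')\|\to0 .
\]
Then a subsequence of $\vp_j'$ converges uniformly to some $\vp\in\cH_0$ with
$\MA(\vp)=\mu_\gamma(\vp)$ and $\D_\gamma(\vp)\le A$.
\end{lemma}

\begin{proof}
We have $Z_{\gamma_j}(\vp_j)\ge e^{-2|A|}$. So by \eqref{MT} the densities of
$\MA(\vp_j')=\mu_{\gamma_j}(\vp_j)$ are bounded in $L^2(\nu)$. By Ko{\l}odziej's
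estimate \cite{Kol,DDG}, an $L^2$ bound on the density of $\MA(u)$ bounds a fixed
H\"older norm of $u-\sup u$. Moreover $\inf\vp_j'\le0\le\sup\vp_j'$, as
$E(\vp_j')=0$. Thus a subsequence of $\vp_j'$ converges uniformly to a continuous
$\omega$-plurisubharmonic function $\vp$.

The Monge-Amp\`ere operator is weakly continuous under uniform convergence
\cite{BT}, so $\MA(\vp)=\mu_\gamma(\vp)$ in the weak sense. By \cite{ST}, a bounded
weak solution of $\omega_\vp^n=e^{F(\vp,x)}\omega^n$ with $F$ smooth is smooth. Then
$\omega_\vp\ge0$ has positive determinant, so $\vp\in\cH$. Both $E$ and $\D_\gamma$
pass to uniform limits, and $\D_{\gamma_j}(\vp_j')\le A$ by Lemma \ref{lem:mono}.
\end{proof}

\begin{proposition}\label{prop:cpt}
Let $\gamma_j\to\gamma\in(1,\gamma_*)$. Suppose that $\vp_j\in\cH_0$ satisfy
$\MA(\vp_j)=\mu_{\gamma_j}(\vp_j)$ and $\D_{\gamma_j}(\vp_j)\le A$. Then a
subsequence converges uniformly to some $\vp\in\cH_0$ with
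$\MA(\vp)=\mu_\gamma(\vp)$.
\end{proposition}

\begin{proof}
Suppose that $J(\vp_j)\to\infty$ along a subsequence, and take $\mu$ and $\zeta$
from Theorem \ref{thm:P}. Passing to the limit in \eqref{KW} with $\xi=\zeta$, we
find
\[
0=\int\big((\gamma-1)\theta_\zeta+\zeta(\log f)\big)\,d\mu=\gamma-1,
\]
a contradiction. Hence $J(\vp_j)$ is bounded. Since $T_{\gamma_j}\vp_j=\vp_j$, Lemma
\ref{lem:cpt} applies.
\end{proof}

\begin{remark}\label{rem:KW}
Let $f$ be a multiple of $e^{\theta_\xi}$ with $\xi\ne0$. Then
$\xi(\log f)=\frac12|\nabla\theta_\xi|^2$, and \eqref{KW} shows that there is no
solution for $\gamma=1$. By Lemma \ref{lem:cpt}, for this $f$ the oscillation of
solutions must tend to infinity as $\gamma\downarrow1$.
\end{remark}

\section{Proofs of Theorems \ref{thm:Pn} and \ref{thm:KE}}\label{sec:3}

In this section we fix $f$ and $\gamma\in(1,\gamma_*)$, and we put
$\bar\gamma=\frac12(1+\gamma)$. The \emph{barycentre} of $\vp\in\cH$ is the vector
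$\bc(\vp)\in\fp$ defined by
\[
\langle\bc(\vp),\zeta\rangle=\int\theta_\zeta\,d\mu_\gamma(\vp)
\qquad\forall\ \zeta\in\fp .
\]
It depends continuously on $\vp$.

\begin{lemma}\label{lem:A0}
There is $A_0>0$ such that $\D_\gamma(\vp)\ge-A_0$ whenever $\bc(\vp)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $\vp_j$ with $\bc(\vp_j)=0$ and $\D_\gamma(\vp_j)\to-\infty$. By
Lemma \ref{lem:exp} and \eqref{MT}, $\D_\gamma\ge\D_4\ge-C(J+1)$. Hence
$J(\vp_j)\to\infty$. With $\zeta$ from Theorem \ref{thm:P}, we get
$0=\langle\bc(\vp_j),\zeta\rangle\to1$ along a subsequence, which is absurd.
\end{proof}

\subsection{A modified iteration}

Let $0<\delta\le\gamma-\bar\gamma$, and let $N\ge1$ be an integer. Put
\[
\gamma_k=\gamma-\delta+\frac{k\delta}N,\qquad k=0,\dots,N .
\]
Given $\vp_0\in\cH_0$, define
\begin{equation}\label{iter}
\vp_k=T_{\gamma_k}\vp_{k-1},\qquad k=1,\dots,N .
\end{equation}
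For $\tau\in[k-1,k]$ let $\vp_\tau=(k-\tau)\vp_{k-1}+(\tau-k+1)\vp_k$. Then
$\vp_\tau\in\cH$ depends continuously on $(\vp_0,\tau)$. By Lemmas \ref{lem:mono}
and \ref{lem:exp},
\begin{equation}\label{chain}
\D_{\gamma_k}(\vp_k)\le\D_{\gamma_k}(\vp_{k-1})\le\D_{\gamma_{k-1}}(\vp_{k-1}).
\end{equation}
The same lemmas give
$\D_\gamma(\vp_\tau)\le\D_{\gamma_k}(\vp_\tau)\le\D_{\gamma_k}(\vp_{k-1})$ for
$\tau\in[k-1,k]$. Therefore
\begin{equation}\label{path}
\D_\gamma(\vp_\tau)\le\D_{\gamma_0}(\vp_0)\le\D_{\bar\gamma}(\vp_0)
\qquad\forall\ \tau\in[0,N].
\end{equation}

\subsection{A class of ellipsoids}

For $\xi\in\fp$ let
\[
\el_\xi=\psi_{\exp(-\xi)} .
\]
By Lemma \ref{lem:KW}, $\el_\xi\in\cH_0$. It is the potential of the
K\"ahler-Einstein metric $(\exp\xi)_*\omega$, and we call it an \emph{ellipsoid}. On
$\CP^n$ one has $\psi_g=(n+1)\log(|gz|^2/|z|^2)$ for $g\in SL(n+1,\C)$, and $|\xi|$
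is comparable to the logarithm of the eccentricity of the corresponding Hermitian
ellipsoid. Since $\int e^{-\el_\xi}d\nu=1$, Lemma \ref{lem:exp} gives
\begin{equation}\label{A1}
\D_{\bar\gamma}(\el_\xi)\le\D_1(\el_\xi)\le A_1:=-\log\min f
\qquad\forall\ \xi\in\fp .
\end{equation}

Degenerate ellipsoids have low energy, and their barycentres point outwards.

\begin{lemma}\label{lem:ell}
There is $\rho>0$ such that
\[
\D_{\bar\gamma}(\el_\xi)<-A_0\quad\text{and}\quad
\langle\bc(\el_\xi),\xi\rangle>0\qquad\text{whenever }|\xi|=\rho .
\]
\end{lemma}

\begin{proof}
Let $h=\exp\xi$ and $R=\sup\psi_h$. By \eqref{norm} and \eqref{psi},
$R\ge c_2|\xi|$. By \eqref{alpha}, $\int(R-\psi_h)\,d\nu\le C_0$. Since
$\el_\xi^h=0$, \eqref{pull} and Jensen's inequality give, for $\sigma>1$,
\begin{equation}\label{Zell}
Z_\sigma(\el_\xi)=\int(f\circ h)\,e^{(\sigma-1)\psi_h}d\nu
\ge(\min f)\,e^{(\sigma-1)(R-C_0)} .
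\end{equation}
Taking $\sigma=\bar\gamma$, we see that $\D_{\bar\gamma}(\el_\xi)\to-\infty$ as
$|\xi|\to\infty$.

Taking $\sigma=\gamma$, we see that the probability measure
\[
\tilde\mu=h^*\mu_\gamma(\el_\xi)
=\frac{(f\circ h)\,e^{(\gamma-1)\psi_h}\,\nu}{Z_\gamma(\el_\xi)}
\]
satisfies $\tilde\mu\le C\nu$, with $C$ independent of $\xi$. Hence by \eqref{psi},
\[
\langle\bc(\el_\xi),\xi\rangle=\int\theta_\xi\circ h\,d\tilde\mu
\ge R-\int(R-\psi_h)\,d\tilde\mu\ge c_2|\xi|-CC_0 .
\]
This is positive for large $|\xi|$.
\end{proof}

Fix such a $\rho$, and set
\[
\mathcal A=\{\xi\in\fp:|\xi|\le\rho\},\qquad\mathcal P=\{\xi\in\fp:|\xi|=\rho\}.
\]
Then $\mathcal A$ is contractible, while the reduced homology group
$\tilde H_{d-1}(\mathcal P)$ is $\mathbb Z$, where $d=\dim\fp$.

\subsection{Selection of a good initial condition}

Let $\vp_\tau(\xi)$ be the modified iteration with $\vp_0=\el_\xi$. The following
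lemma is the analogue of the selection lemma of \cite{GLW}.

\begin{lemma}\label{lem:select}
For all $\delta$ and $N$ as above, there is $\xi\in\mathcal A$ with
$\bc(\vp_N(\xi))=0$. In particular $\D_\gamma(\vp_N(\xi))\ge-A_0$.
\end{lemma}

\begin{proof}
If $\xi\in\mathcal P$, then $\D_\gamma(\vp_\tau(\xi))<-A_0$ for all $\tau$, by
\eqref{path} and Lemma \ref{lem:ell}. Hence $\bc(\vp_\tau(\xi))\ne0$ by Lemma
\ref{lem:A0}. So the maps
\[
\Psi_\tau:\mathcal P\to\mathcal P,\qquad
\Psi_\tau(\xi)=\rho\,\frac{\bc(\vp_\tau(\xi))}{|\bc(\vp_\tau(\xi))|},
\qquad\tau\in[0,N],
\]
form a homotopy. As $\langle\Psi_0(\xi),\xi\rangle>0$, the map $\Psi_0$ is homotopic
to the identity. Thus $\Psi_N$ induces the identity on $\tilde H_{d-1}(\mathcal P)$.
If $\bc(\vp_N(\xi))$ had no zero in $\mathcal A$, the same formula would extend
$\Psi_N$ to a map $\mathcal A\to\mathcal P$. The induced map on
$\tilde H_{d-1}(\mathcal P)=\mathbb Z$ would then be zero, a contradiction.
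\end{proof}

\subsection{Convergence of the iteration and existence of solutions}

\begin{lemma}\label{lem:dense}
For every $\delta\in(0,\gamma-\bar\gamma]$ there are
$\gamma'\in[\gamma-\delta,\gamma]$ and $\vp\in\cH_0$ with
$\MA(\vp)=\mu_{\gamma'}(\vp)$ and $\D_{\gamma'}(\vp)\le A_1$.
\end{lemma}

\begin{proof}
For a given $N$, run the iteration \eqref{iter} from the ellipsoid chosen in Lemma
\ref{lem:select}. By \eqref{chain}, \eqref{path} and \eqref{A1},
$\D_{\gamma_k}(\vp_{k-1})\le A_1$ for $k=1,\dots,N$. Put
$r_k=\|\MA(\vp_k)-\mu_{\gamma_k}(\vp_k)\|$. Lemmas \ref{lem:exp} and \ref{lem:mono}
give
\[
\D_{\gamma_{k-1}}(\vp_{k-1})-\D_{\gamma_k}(\vp_k)
\ge\frac{\alpha\delta}{4N}\big(J(\vp_{k-1})-A_1-C\big)+\frac14r_k^2 .
\]
The sum of the left sides over $k=1,\dots,N$ is
$\D_{\gamma_0}(\vp_0)-\D_\gamma(\vp_N)\le A_1+A_0$. Hence there is $k=k(N)$ with
\[
\alpha\delta\,J(\vp_{k-1})+Nr_k^2\le C',
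\]
where $C'$ does not depend on $N$.

Now let $N\to\infty$ with $\delta$ fixed. Then $J(\vp_{k-1})$ stays bounded and
$r_k\to0$. Along a subsequence, the exponents $\gamma_k$ converge to some
$\gamma'\in[\gamma-\delta,\gamma]$. The conclusion follows from Lemma \ref{lem:cpt},
applied to $\vp_{k-1}$ and $\vp_k=T_{\gamma_k}\vp_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Pn} and \ref{thm:KE}]
Apply Lemma \ref{lem:dense} with $\delta\to0$. We obtain solutions at exponents
tending to $\gamma$, all with energy at most $A_1$. By Proposition \ref{prop:cpt}
there is $\vp\in\cH_0$ with $\MA(\vp)=\mu_\gamma(\vp)$. Then
$\vp+\frac1\gamma\log Z_\gamma(\vp)$ solves \eqref{eq}. Since $\gamma$ was an
arbitrary number in $(1,\gamma_*)$, both theorems follow, with $\eps=\gamma_*-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\chi=\omega+\ddb v$, and solve \eqref{eq} with $f=e^{(\gamma-1)v}$. Then
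\[
\Ric\omega_\vp=\omega-(\gamma-1)\ddb v+\gamma\ddb\vp
=\gamma\omega_\vp+(1-\gamma)\chi .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:P} for the projective space}\label{sec:4}

In this section $X=\CP^n$, $\omega=(n+1)\ddb\log|z|^2$ and
$\gamma_*=\frac{n+2}{n+1}$. For a finite measure $\mu$ on $X$, define the
non-negative Hermitian matrix
\[
Q(\mu)=(n+1)\int\frac{zz^*}{|z|^2}\,d\mu ,
\]
where $z\in\C^{n+1}$ is a column vector. It describes the ellipsoid of inertia of
$\mu$. We have $Q(\nu)=I$, and $\det Q(\mu)=0$ exactly when $\mu$ is supported in a
hyperplane.

The following inequality is a case of a result of Berman \cite{Ber10}. We include
a short proof along his lines.

\begin{lemma}\label{lem:Ber}
For every $\vp\in\cH$,
\[
\log\det Q(e^{-\gamma_*\vp}\nu)\le-(n+2)E(\vp).
\]
\end{lemma}

\begin{proof}
Let $\eta>0$. By \cite{Chen}, there is a smooth path $\vp_s\in\cH$, $s\in[0,1]$,
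from $0$ to $\vp$ which solves the approximate geodesic equation
\[
\big(\ddot\vp_s-|\bar\partial\dot\vp_s|^2_{\omega_{\vp_s}}\big)\MA(\vp_s)=\eta\,\nu .
\]
Thus $\frac{d^2}{ds^2}E(\vp_s)=\eta$. Moreover $\Phi(w,x)=\vp_{\operatorname{Re}w}(x)$
satisfies $\omega+\ddb\Phi>0$ on $\Sigma\times X$, where
$\Sigma=\{0<\operatorname{Re}w<1\}$.

The Fubini-Study metric on $L=\mathcal O(n+2)$ has curvature form $\gamma_*\omega$.
After multiplication by $e^{-\gamma_*\Phi}$, it has positive curvature on
$\Sigma\times X$. By Berndtsson's theorem \cite{Bo}, the induced $L^2$ metric on the
trivial bundle over $\Sigma$ with fibre $H^0(X,L\otimes K_X)$ then has Nakano
semi-positive curvature. Here $L\otimes K_X=\mathcal O(1)$, and the Gram matrix of
the basis $z_0,\dots,z_n$ is a fixed multiple of $Q(e^{-\gamma_*\vp_s}\nu)$. Taking
the determinant, we see that $-\log\det Q(e^{-\gamma_*\vp_s}\nu)$ is convex in $s$.
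Hence so is
\[
F(s)=-\log\det Q(e^{-\gamma_*\vp_s}\nu)-(n+2)\Big(E(\vp_s)-\frac{\eta s^2}2\Big).
\]
We have $F(0)=0$. Since $Q(\nu)=I$ and $zz^*/|z|^2$ has trace $1$,
\[
F'(0)=(n+1)\gamma_*\int\dot\vp_0\,d\nu-(n+2)\int\dot\vp_0\,d\nu=0 .
\]
Therefore $F(1)\ge0$, and we let $\eta\to0$.
\end{proof}

For smaller exponents, the inequality gains a multiple of $J$.

\begin{lemma}\label{lem:det}
Let $0<\gamma<\gamma_*$ and $\lambda=\gamma/\gamma_*$. For every $\vp\in\cH$,
\[
\frac1{n+1}\log\det Q(\mu_\gamma(\vp))
\le\log\max f+\gamma\D_\gamma(\vp)-\gamma\big(1-\lambda^{\frac1n}\big)J(\vp).
\]
\end{lemma}

\begin{proof}
We may assume $\vp\in\cH_0$, so that $\log Z_\gamma(\vp)=-\gamma\D_\gamma(\vp)$ and
$\int\vp\,d\nu=J(\vp)$. We have $\lambda\vp\in\cH$, and as Hermitian matrices
\[
Z_\gamma(\vp)\,Q(\mu_\gamma(\vp))\le(\max f)\,Q(e^{-\gamma_*\lambda\vp}\nu).
\]
Taking determinants and using Lemma \ref{lem:Ber}, we obtain
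\[
\frac1{n+1}\log\det Q(\mu_\gamma(\vp))
\le\log\max f+\gamma\D_\gamma(\vp)-\gamma_*E(\lambda\vp).
\]
By \eqref{Jscale},
$E(\lambda\vp)=\lambda J(\vp)-J(\lambda\vp)\ge\lambda(1-\lambda^{1/n})J(\vp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P} for $X=\CP^n$]
Let $\mu$ be a weak limit of a subsequence of $\mu_{\gamma_j}(\vp_j)$. Lemma
\ref{lem:det} gives $\det Q(\mu)=0$. After a unitary change of coordinates, $\mu$ is
supported in $H=\{z_0=0\}$. Let $\zeta\in\fp$ be the generator of the flow
\[
[z_0:z_1:\dots:z_n]\mapsto[e^{-s/2}z_0:z_1:\dots:z_n].
\]
This flow fixes every point of $H$, and its real Jacobian there is $e^{-s}$. Hence
$\zeta=0$ and $\theta_\zeta=1$ on $H$.
\end{proof}

\section{Proof of Theorem \ref{thm:P} in the general case}\label{sec:5}

We use the coercivity theorem of Darvas and Rubinstein \cite{DR}. It states that,
since $\omega$ is K\"ahler-Einstein, there are $\kappa,b>0$ such that
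\begin{equation}\label{DR}
-\log\int e^{-\vp}d\nu\ge\kappa\inf_{g\in G}J(\vp^g)-b\qquad\forall\ \vp\in\cH_0 .
\end{equation}
With its help we write $\vp_j$ as the image, under an automorphism, of a potential
whose energy $J$ is small compared with the size of that automorphism. We then show
that the automorphism forces $\mu_{\gamma_j}(\vp_j)$ to concentrate.

Fix a maximal abelian subspace $\fa\subset\fp$, so that $G=K\exp(\fa)K$. The first
lemma describes how $\exp\xi$ concentrates the volume. It is important that the rate
does not deteriorate for any direction $\xi$.

\begin{lemma}\label{lem:face}
There are a constant $c_3>0$, finitely many $\zeta_1,\dots,\zeta_q\in\fa$, and closed
sets $Y_1,\dots,Y_q\subset X$ with the following properties.
\begin{itemize}
\item[(i)] On $Y_r$, the field $\zeta_r$ vanishes and $\theta_{\zeta_r}$ is a
positive constant.
\item[(ii)] For every $\xi\in\fa\setminus\{0\}$ there is $r=r(\xi)$ such that, for
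every compact set $S\subset X\setminus Y_r$,
\[
\nu\big(\exp(-\xi)S\big)\le C_Se^{-c_3|\xi|},
\]
where $C_S$ does not depend on $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $m$ such that $K_X^{-m}$ is very ample, and give this bundle the Hermitian
metric induced by $\nu$. The group $G$ acts holomorphically on $H^0(X,K_X^{-m})$ by
pull-back, and $K$ acts unitarily. So $\fa$ acts by commuting Hermitian operators.
There are therefore a basis $s_0,\dots,s_l$ and real linear forms $a_0,\dots,a_l$ on
$\fa$ with $(\exp\xi)^*s_i=e^{a_i(\xi)/2}s_i$. By the definition of $\psi_g$,
\begin{equation}\label{weights}
|s_i|^2\big(\exp(\xi)x\big)=e^{a_i(\xi)-m\psi_{\exp\xi}(x)}\,|s_i|^2(x).
\end{equation}
Put $\bar a(\xi)=\max_ia_i(\xi)$. The function $\sum_i|s_i|^2$ lies between two
positive constants, so \eqref{weights} gives $m\psi_{\exp\xi}\le\bar a(\xi)+C$.
Replace $\xi$ by $t\xi$, use \eqref{psi}, and let $t\to\infty$. This shows that
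\[
\bar a(\xi)\ge m\max\theta_\xi>0\qquad\text{for }\xi\ne0 .
\]

For a unit vector $\zeta\in\fa$, let
\[
I(\zeta)=\{i:a_i(\zeta)<\bar a(\zeta)\},\qquad
Y(\zeta)=\{x\in X:s_i(x)=0\ \ \forall\ i\in I(\zeta)\}.
\]
If $x\in Y(\zeta)$, then $x$ and $\exp(t\zeta)x$ have the same image under the
embedding $[s_0:\dots:s_l]$. Hence $\zeta(x)=0$. Applying \eqref{weights} to an index
with $s_i(x)\ne0$, we get $m\psi_{\exp t\zeta}(x)=t\bar a(\zeta)$. Thus
$\theta_\zeta=\bar a(\zeta)/m>0$ on $Y(\zeta)$.

Each unit vector $\zeta$ has a neighbourhood in the unit sphere of $\fa$ on which the
functions $\bar a-a_i$, $i\in I(\zeta)$, have a positive lower bound. Take a finite
subcover, with centres $\zeta_1,\dots,\zeta_q$, and put $Y_r=Y(\zeta_r)$. Then (i)
holds. Moreover there is $\eta>0$ such that every $\xi\ne0$ admits an index $r$ with
\begin{equation}\label{gap}
a_i(\xi)\le\bar a(\xi)-\eta|\xi|\qquad\forall\ i\in I(\zeta_r).
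\end{equation}

Let $S\subset X\setminus Y_r$ be compact. There is $\sigma>0$ such that
$\sum_{i\in I(\zeta_r)}|s_i|^2\ge\sigma\sum_i|s_i|^2$ on $S$. Choose $i_0$ with
$a_{i_0}(\xi)=\bar a(\xi)$. If $\exp(\xi)x\in S$, then \eqref{weights} and
\eqref{gap} give
\[
\sigma|s_{i_0}|^2(x)\le e^{-\eta|\xi|}\sum_i|s_i|^2(x)\le Ce^{-\eta|\xi|}.
\]
There is $\beta>0$ such that $\int|s_i|^{-2\beta}d\nu<\infty$ for all $i$. By
Chebyshev's inequality, (ii) holds with $c_3=\beta\eta$.
\end{proof}

Define
\begin{equation}\label{eps}
C_3=C_2\Big(1+\frac{C_1}\kappa\Big),\qquad
\gamma_*=1+\min\Big\{1,\ \frac{3\kappa}{2(\kappa+C_1)},\ \frac{c_3}{2C_3}\Big\}.
\end{equation}
These numbers depend only on $(X,\omega)$.

\begin{lemma}\label{lem:frame}
Let $\gamma=1+t\in(1,\gamma_*)$, and let $\vp\in\cH_0$ satisfy
$\D_\gamma(\vp)\le A$. Then there are $k\in K$ and $\xi\in\fa$ such that, with
$h=k\exp\xi$ and $u=\vp^h$,
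\begin{equation}\label{Ju}
J(u)\le\frac{2C_2}\kappa\,t|\xi|+C ,
\end{equation}
and for every Borel set $S\subset X$,
\begin{equation}\label{mass}
\mu_\gamma(\vp)(kS)\le Ce^{C_3t|\xi|}\,\nu\big(\exp(-\xi)S\big)^{1/2}.
\end{equation}
Here $C$ depends only on $(X,\omega)$, $\max f$ and $A$.
\end{lemma}

\begin{proof}
Choose $h\in G$ with $J(\vp^h)\le\inf_gJ(\vp^g)+1$. As $J$ is $K$-invariant and
$G=K\exp(\fa)K$, we may take $h=k\exp\xi$. Then $u\in\cH_0$ by Lemma \ref{lem:KW},
and $\psi_h=\psi_{\exp\xi}\le C_2|\xi|$ by \eqref{norm} and \eqref{psi}. Applying
\eqref{DR} to $u$, we get
\[
\log\int e^{-u}d\nu\le-\kappa J(u)+\kappa+b .
\]
Write $\gamma=(1-\frac t3)\cdot1+\frac t3\cdot4$. By H\"older's inequality,
\eqref{MT} and \eqref{eps},
\[
\log\int e^{-\gamma u}d\nu
\le-\Big(\kappa-\frac t3(\kappa+C_1)\Big)J(u)+C\le-\frac\kappa2J(u)+C .
\]
By \eqref{pull},
\[
e^{-2|A|}\le Z_\gamma(\vp)=\int(f\circ h)\,e^{t\psi_h}e^{-\gamma u}d\nu
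\le C\exp\Big(C_2t|\xi|-\frac\kappa2J(u)\Big).
\]
This proves \eqref{Ju}.

Since $h^{-1}(kS)=\exp(-\xi)S$, the same change of variables and the Cauchy-Schwarz
inequality give
\[
\mu_\gamma(\vp)(kS)\le Ce^{C_2t|\xi|}
\Big(\int e^{-2\gamma u}d\nu\Big)^{1/2}\nu\big(\exp(-\xi)S\big)^{1/2}.
\]
As $2\gamma\le4$, \eqref{MT} and \eqref{Ju} show that
\[
\Big(\int e^{-2\gamma u}d\nu\Big)^{1/2}\le e^{\frac{C_1}2(J(u)+1)}
\le Ce^{\frac{C_1C_2}\kappa t|\xi|}.
\]
This proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Let $\gamma_*$ be given by \eqref{eps}. We may assume that $\vp_j\in\cH_0$ and
$\gamma_j\in(1,\gamma_*)$. Write $\mu_j=\mu_{\gamma_j}(\vp_j)$, and let
$k_j,\xi_j,h_j,u_j$ be given by Lemma \ref{lem:frame}.

We claim that $|\xi_j|\to\infty$. If not, then along a subsequence $h_j$ stays in a
compact subset of $G$, and $J(u_j)$ is bounded by \eqref{Ju}. But then
\[
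J(\vp_j)\le\sup\vp_j\le\sup u_j+\sup\psi_{h_j^{-1}}
\le J(u_j)+C_0+\sup\psi_{h_j^{-1}}
\]
is bounded along this subsequence, contrary to the hypothesis.

Passing to a subsequence, we may assume that $k_j\to k$, that the index $r=r(\xi_j)$
of Lemma \ref{lem:face} does not depend on $j$, and that $(k_j^{-1})_*\mu_j$
converges weakly to a probability measure $\tilde\mu$. For every compact set
$S\subset X\setminus Y_r$, \eqref{mass} and Lemma \ref{lem:face} give
\[
\mu_j(k_jS)\le C\,C_S^{1/2}
\exp\Big(\big(C_3(\gamma_j-1)-\tfrac12c_3\big)|\xi_j|\Big)\to0,
\]
because $C_3(\gamma-1)<\frac12c_3$. Hence $\tilde\mu$ is supported in $Y_r$, and
$\mu_j$ converges weakly to $\mu=k_*\tilde\mu$, which is supported in $kY_r$. On this
set the field $k_*\zeta_r\in\fp$ vanishes, and
$\theta_{k_*\zeta_r}=\theta_{\zeta_r}\circ k^{-1}$ is a positive constant. A positive
multiple of $k_*\zeta_r$ is the required field $\zeta$.
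\end{proof}

\end{document}
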